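# The exact worst-case error of "no n" likelihood asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geyer's limit theorem supports the principle that the maximum likelihood estimator (MLE) is nearly normal whenever the log likelihood is nearly quadratic and its Hessian is nearly invariant in law. We prove the sharp quantitative form of this principle for a single model, with no independence assumption and no assumption on the score. Suppose the two properties hold to accuracy $\varepsilon=e^{-L}$ on a ball of radius $R\ge C\sqrt{\log L}$. Then the worst-case error over convex sets has order $\sqrt{\log(2+L/R^2)/L}$. When $R\gg\sqrt L$, the worst-case error on each convex set with nonempty interior is asymptotic to $\pi/\sqrt{2L}$ times its Gaussian surface area.

## 1. Previous results

Geyer's main theorem [1, Theorems 4.3 and B.3] concerns log likelihoods that converge in law in $C^2(\mathbb R^p)$ to
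$$\delta\cdot Z-\tfrac12\delta'K\delta,\qquad K>0,\quad Z\mid K\sim N(0,K).\tag{1}$$
It shows that Newton estimators with tight starting values are asymptotically standard normal after normalization by the observed information. It gives no error bound, and its hypothesis already includes convergence of the score. Geyer quotes Le Cam's wish that such limit theorems be turned into approximation results [2, p. xiv].

The strongest related results I know are of four kinds.

* **Conditions on the information alone.** Sweeting [3] proved asymptotic normality of the randomly normalized MLE under such conditions; see also Le Cam and Yang [4, Chapter 6]. These are limit theorems without rates.
* **Finite-sample expansions.** Spokoiny [5] approximates the MLE and the likelihood ratio by functions of the score. Normality of the score is a separate input.
* **Berry–Esseen bounds.** Anastasiou and Reinert [6], Pinelis [7], and Shao and Zhang [8] obtain bounds of order $n^{-1/2}$ for independent data. Aronowitz and Bartroff [9] treat independent groups of dependent data, with bounds involving moments of the score increments.
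* **Analytic criteria.** Cumulant bounds [10] and zero-free regions [11, 12] give rates without independence. They require control of cumulants of high order, or of the Laplace transform at complex arguments.

We assume only bounds on the Hessian at real parameter values, and we determine the best possible conclusion. To my knowledge, neither the rate nor the constant was previously known, even for a nonrandom Hessian. Our lower bounds show that polynomial rates such as those in [6–8] cannot follow from near-quadraticity alone.

Several ideas in the proofs are borrowed.

* The change of measure is that of [1, 3, 4].
* The analytic step is a Gaussian deconvolution problem, where logarithmic rates are familiar [13].
* The three-lines theorem and Gauss–Hermite quadrature were applied to Gaussian Laplace transforms by Polyanskiy and Wu [14].
* The majorants come from Beurling's function [15].
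* The sharp examples are suggested by the smoothing of lattice Gaussians [16].

## 2. Results

Fix $0<\varepsilon<1$ and put
$$L=\log(1/\varepsilon),\qquad \kappa=e^{\sqrt L},\qquad 1\le R\le\kappa,\qquad D=\{\delta\in\mathbb R^p:|\delta|\le R\}.$$
Let $(P_\delta)$ be mutually absolutely continuous probability measures indexed by a neighborhood of $D$. The true parameter is $0$. Assume that $q(\delta)=\log(dP_\delta/dP_0)$ has $C^2$ sample paths, and put $H=-\nabla^2q$.

Let $K$ be any statistic with values in the symmetric matrices, for example $H(0)$ or a constant. Matrix norms are operator norms. We assume the following for every $\delta\in D$.

> **(Q)** $P_\delta\{\sup_{t\in D}\|H(t)-K\|>\varepsilon\}\le\varepsilon$.
>
> **(I)** $|E_\delta\psi(K)-E_0\psi(K)|\le\varepsilon$ for every 1-Lipschitz $\psi$ with $|\psi|\le1$.

Condition (I) holds automatically when $K$ is constant.

The estimator $\hat\delta$ may be any of the following:

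* a maximizer of $q$ on $D$;
* the result of one or more Newton steps $t\mapsto t+H(t)^{-1}\nabla q(t)$ from a random starting value $\tilde\delta$;
* the limit of these Newton steps.

Put $W=H(\hat\delta)^{1/2}\hat\delta$, with any value where this is undefined. Set
$$\mathcal K=\{k:I\le k\le\kappa I\},\qquad \beta=P_0(K\notin\mathcal K)+P_0(\tilde\delta\notin D),$$
omitting the second term for the maximizer. The normalization $K\ge I$ fixes the units of $\delta$.

Let $\gamma$ be the standard Gaussian measure and $\varphi$ its density. Unless stated otherwise, the positive constants $C,c$ and the meaning of "small $\varepsilon$" depend only on $p$. Define
$$\tau=\sqrt{L/\log(2+L/R^2)}.$$

**Theorem 1 (optimal rate).**

(a) Under (Q) and (I), every convex Borel set $A$ satisfies
$$|P_0(W\in A)-\gamma(A)|\le C\big(\tau^{-1}+e^{-cR^2}+\beta\big).$$

(b) For small $\varepsilon$ and every $R\in[1,\kappa]$, some exponential family satisfies (Q) and (I) with $K=I$, while its MLE on $D$ has
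$$P_0(W_1\le0)\ge\tfrac12+c\,\tau^{-1}.$$

Thus for $\beta=0$ and $R\ge C\sqrt{\log L}$, the worst-case error has exact order $\tau^{-1}$.

**Theorem 2 (optimal constant for every convex set).** Fix a convex Borel set $A\ne\mathbb R^p$ with nonempty interior, and let $\sigma(A)=\int_{\partial A}\varphi\,d\mathcal H^{p-1}$. Let
$$\varepsilon\to0,\qquad R/\sqrt L\to\infty,\qquad \beta\sqrt L\to0.\tag{2}$$

(a) For any models satisfying (Q) and (I),
$$\limsup\sqrt{2L}\,|P_0(W\in A)-\gamma(A)|\le\pi\sigma(A).$$

(b) For either sign there are full exponential families, with positive continuous densities and $\sup_{t\in\mathbb R^p}\|H(t)-I\|\le\varepsilon$, such that
$$\sqrt{2L}\,\big(P_0(W\in A)-\gamma(A)\big)\to\pm\pi\sigma(A).$$
Both limits are also attained by models satisfying (Q) and (I) in which $K$ has any prescribed law on $\mathcal K$.

For $A=\{|x|\le t\}$, Theorems 1(a) and 2 also hold with the event $\{W\in A\}$ replaced by the likelihood-ratio event $\{2q(\hat\delta)\le t^2\}$.

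For example, the worst-case coverage error of a 95% Wald or likelihood-ratio interval in dimension one is asymptotically about $0.26/\sqrt{\log(1/\varepsilon)}$. By Theorem 1(b), Theorem 2(a) fails when $R=o(\sqrt L)$.

**Theorem 3 (growing dimension).** Assume (Q) with $K=I$, and assume (2). Let $p$ vary arbitrarily subject to $R\ge8\sqrt p$. Then
$$\sup_{|u|=1,\ t\in\mathbb R}|P_0(u\cdot W\le t)-\Phi(t)|\le\frac{\sqrt\pi/2+o(1)}{\sqrt L}.$$
The constant $\sqrt\pi/2$ is optimal.

Section 8 shows that Geyer's hypothesis implies (Q) and (I), and recovers his theorem from our estimates.

## 3. Reduction to the score

Put $Z=\nabla q(0)$ and $S=K^{-1/2}Z$, with $S=0$ if $K$ is not positive definite. Define the events
$$G=\Big\{\sup_D\|H-K\|\le\varepsilon\Big\},\qquad \mathcal E=G\cap\{K\in\mathcal K,\ \tilde\delta\in D,\ |S|\le R/2\},$$
taking $\tilde\delta=0$ for the maximizer. On $G$, Taylor's theorem gives, for $t\in D$,
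$$|\nabla q(t)-Z+Kt|\le\varepsilon R,\qquad |q(t)-t\cdot Z+\tfrac12t'Kt|\le\varepsilon R^2/2.\tag{3}$$
We also use the standard inequality
$$\|M^{1/2}-k^{1/2}\|\le\|M-k\|\qquad(M\ge0,\ k\ge I).\tag{4}$$

**Lemma 4.** If $\varepsilon$ is below an absolute constant, then on $\mathcal E$ we have $\hat\delta\in D$ and
$$|\hat\delta-K^{-1}Z|\le5\varepsilon R,\qquad |W-S|\le\varepsilon^{1/4},\qquad \big|2q(\hat\delta)-|S|^2\big|\le\varepsilon^{1/2}.$$

*Proof.* Put $m=K^{-1}Z$, so that $|m|\le R/2$. On $D$ we have $H>0$ and $\|H^{-1}\|\le2$. The Newton map $\mathcal N$ satisfies
$$\mathcal N(t)-m=H(t)^{-1}\big[(H(t)-K)(t-m)+\nabla q(t)-Z+Kt\big].$$
By (3), $|\mathcal N(t)-m|\le5\varepsilon R$. So $\mathcal N$ maps $D$ into its interior and has a fixed point $\delta^*$ by Brouwer's theorem. This is a critical point of $q$, hence the unique maximizer on $D$ by strict concavity.

Write $\nabla q(t)=-\bar H(t-\delta^*)$, where $\bar H$ is the average of $H$ on the segment from $\delta^*$ to $t$. This gives $|\mathcal N(t)-\delta^*|\le4\varepsilon|t-\delta^*|$, so the iterates converge to $\delta^*$. The first bound therefore holds for every choice of $\hat\delta$.

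By (4), $|W-S|\le\varepsilon R+5\varepsilon R\sqrt\kappa$. By (3), $|2q(\hat\delta)-|S|^2|\le\varepsilon R^2+25\kappa\varepsilon^2R^2$. Since $R\le\kappa=\varepsilon^{-o(1)}$, the other two bounds follow. ∎

The proofs of Theorems 1(a) and 2 use no property of $W$ except that $|W-S|\le\varepsilon^{1/4}$ on $\mathcal E$. The vector with the direction of $S$ and length $\sqrt{(2q(\hat\delta))_+}$ also has this property. This accounts for the likelihood-ratio versions.

## 4. The score is Gaussian at low frequencies

Write $M_\mu(z)=\int e^{zy}\,d\mu(y)$ and $\hat\mu(\xi)=M_\mu(i\xi)$.

**Lemma 5.** Let $\mu,\nu$ be subprobability measures on $\mathbb R$, where $\nu$ is a mixture of centered normal laws with variances at most 2. Let $R\ge1$, and suppose that for real $|x|\le R$,
$$M_\mu(x),\,M_\nu(x)\le3e^{x^2/2},\qquad |M_\mu(x)-M_\nu(x)|\le e^{-\ell}e^{x^2/2}.$$

(a) There is an absolute $c>0$ such that, for large $\ell$,
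$$|\hat\mu(\xi)-\hat\nu(\xi)|\le e^{-\ell^{2/3}}\quad\text{whenever}\quad \xi^2\le c\ell/\log(2+\ell/R^2).$$

(b) If $a:=8\ell/R^2\le1$ and $\Xi=\sqrt{2\ell/(1+a)}$, then
$$|\hat\mu(\xi)-\hat\nu(\xi)|\le25\,e^{-\ell(1-|\xi|/\Xi)^2}\quad\text{whenever}\quad|\xi|\le\Xi.$$

*Proof.* (a) Put $r=\min(R,\sqrt\ell/2)$ and $\Delta=M_\mu-M_\nu$. Then $|\Delta|\le6e^{r^2/2}$ on the disc $|z|\le r$, and $|\Delta|\le e^{r^2/2-\ell}$ on its real diameter.

In either half-disc, the harmonic measure of the diameter at points with $|z|\le r/3$ is at least $1-\frac4\pi\arctan\frac13>\frac12$. The two-constants theorem gives $|\Delta|\le6e^{-3\ell/8}$ at these points. By Cauchy's estimate,
$$\frac1{j!}\Big|\int y^j\,d(\mu-\nu)\Big|\le6e^{-3\ell/8}(3/r)^j.$$
Also $\int y^{2n}d\nu\le(2n)!/n!$. Expanding $e^{i\xi y}$ with a remainder of order $2n$ yields
$$|\hat\mu(\xi)-\hat\nu(\xi)|\le6e^{-3\ell/8}\sum_{j=0}^{2n}(3|\xi|/r)^j+\frac{2\xi^{2n}}{n!}.$$

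Take $n=\lfloor\ell/(4\log(2+\ell/r^2))\rfloor$ and $\xi^2\le n/9$. Each term of the sum is at most $(2+\ell/r^2)^n\le e^{\ell/4}$. The total is therefore at most $6(2n+1)e^{-\ell/8}+2e^{-n}$. Finally, $\ell/r^2=\max(\ell/R^2,4)$ and $c\ell/\log\ell\le n\le\ell$, which proves (a).

(b) Consider the entire function
$$g(z)=e^{-z^2/2}\int_{[-R,R]}e^{zy}\,d(\mu-\nu)(y).$$
For $|y|\le R$, the value of $xy-x^2/2$ does not decrease when $x$ is projected onto $[-R,R]$. Hence $|g(x+iv)|\le6e^{v^2/2}$ for all real $x,v$.

For $|x|\le R/2$,
$$\int_{y>R}e^{xy-x^2/2}\,d\mu\le e^{-x^2/2-(R-x)R}M_\mu(R)\le3e^{-(R-x)^2/2}\le3e^{-\ell}.$$
The same bound holds for the lower tail and for $\nu$. So $|g(x)|\le13e^{-\ell}$ for these $x$.

Put $f(z)=g(z)e^{-az^2/2}$. Since $aR^2/8=\ell$, we have $|f|\le13e^{-\ell}$ on the whole real line. On $|\operatorname{Im}z|\le\Xi$ we have $|f|\le6e^{\ell}$. The three-lines theorem gives
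$$|f(i\xi)|\le13e^{-\ell+2\ell|\xi|/\Xi}.$$
Now $f(i\xi)=e^{\ell\xi^2/\Xi^2}\int_{[-R,R]}e^{i\xi y}\,d(\mu-\nu)$, and the omitted tails have total mass at most $12e^{-\ell}$. This proves (b). ∎

The *spectrum* of a bounded function is the support of its distributional Fourier transform. Let $\mathcal B_T$ be the class of bounded continuous functions on $\mathbb R^p$ with spectrum in $\{|\xi|\le T\}$.

**Proposition 6.** Assume (Q), (I), and one of the following:

* $T=c\tau$ for a suitable $c>0$, and $\varepsilon$ is small;
* $T=\theta\sqrt{2L}$ for a fixed $\theta\in(0,1)$, and both $L$ and $R/\sqrt L$ are large in terms of $p$ and $\theta$.

Then for every $f\in\mathcal B_T$ and every 1-Lipschitz function $g$ with values in $[0,1]$,
$$\Big|E_0[g(K)f(S)]-E_0g(K)\int f\,d\gamma\Big|\le\big(L^{-1}+2P_0(K\notin\mathcal K)\big)\|f\|_\infty.\tag{5}$$
Moreover,
$$P_0(\mathcal E^c)\le\varepsilon+\beta+Ce^{-cR^2}.\tag{6}$$

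*Proof.* **Step 1: localize $K$.** Put $h=\kappa^{-2}$. Products of tent functions on a grid of mesh $ch$ give nonnegative functions $\psi_1,\dots,\psi_N$ on the symmetric matrices such that:

* $\sum\psi_j\le1$, with equality on $\mathcal K$;
* each $\psi_j$ is $C\kappa^2$-Lipschitz and is supported within distance $h$ of some $k_j\in\mathcal K$;
* $N\le(C\kappa/h)^{p(p+1)/2}\le e^{C\sqrt L}$.

Put $g_j=g\psi_j$ and $w_j=E_0g_j(K)$. For $\delta\in D$ define
$$g_{j,\delta}(k)=g_j(k)\exp\{\delta'(k-k_j)\delta/2\}.$$
On the support of $g_j$, the exponent is at most $R^2h/2\le1/2$ in absolute value. So $g_{j,\delta}$ is bounded by 2 and is $C\kappa^2$-Lipschitz. Change of measure, followed by (3), (Q) and (I), gives
$$\begin{aligned}E_0\big[g_j(K)1_Ge^{\delta\cdot Z-\delta'k_j\delta/2}\big]&=E_\delta\big[g_{j,\delta}(K)1_Ge^{\delta\cdot Z-\delta'K\delta/2-q(\delta)}\big]\\&=E_0g_{j,\delta}(K)+O(\varepsilon\kappa^2).\end{aligned}\tag{7}$$

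**Step 2: apply Lemma 5.** Let $Y\sim\gamma$ be independent of the data. Where $g_j(K)>0$, put
$$S_j=k_j^{-1/2}Z,\qquad Y_j=k_j^{-1/2}K^{1/2}Y.$$
For a unit vector $u$, define measures on $\mathbb R$ by
$$\mu(B)=E_0[g_j(K)1_G;\,u\cdot S_j\in B],\qquad \nu(B)=E_0[g_j(K);\,u\cdot Y_j\in B].$$
The measure $\nu$ has mass $w_j$ and is a mixture of centered normals with variances at most $1+h$.

Take $\delta=xk_j^{-1/2}u$ with $|x|\le R$. Then $\delta\in D$, and $E_0g_{j,\delta}(K)=e^{-x^2/2}M_\nu(x)$. So (7) gives the hypotheses of Lemma 5 with $e^{-\ell}=C\varepsilon\kappa^2$, that is, with $\ell=L-O(\sqrt L)$. It also gives
$$M_\mu(x)\le(2w_j+e^{-\ell})e^{x^2/2},\qquad\text{where}\quad \sum_j(2w_j+e^{-\ell})\le3.\tag{8}$$
Apply Lemma 5(a) for the first choice of $T$ and Lemma 5(b) for the second. In both cases, for $\xi\in\mathbb R^p$ with $|\xi|\le T+1$,
$$\big|E_0[g_j(K)1_Ge^{i\xi\cdot S_j}]-E_0[g_j(K)e^{i\xi\cdot Y_j}]\big|\le e^{-\ell^{2/3}}.\tag{9}$$

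**Step 3: sum over $j$.** Where $g_j(K)>0$, (4) gives $|S-S_j|\le2h|S_j|$ and $|Y-Y_j|\le h|Y|$. Using (8) with $x=\pm1$ in the coordinate directions gives $\sum_jE_0[g_j(K)1_G|S_j|]\le C$.

Let $\bar\mu$ be the law of $S$ weighted by $1_G\sum_jg_j(K)$, and let $w=\sum_jw_j$. Summing (9), we obtain for $|\xi|\le T+1$
$$\big|\hat{\bar\mu}(\xi)-we^{-|\xi|^2/2}\big|\le Ne^{-\ell^{2/3}}+C(T+1)h\le e^{-\sqrt L}.\tag{10}$$

If $g_j(K)>0$ and $|S|>R/2$, some coordinate of $S_j$ exceeds $R/(4\sqrt p)$ in absolute value. Chernoff's bound and (8), with $g=1$, now prove (6).

**Step 4: pass to $f$.** Assume $\|f\|_\infty\le1$. Let $\zeta_0$ be the characteristic function of a smooth even probability density supported in the unit ball, and put $\zeta(x)=\zeta_0(x/L)$. Then $1-\zeta\ge0$, and (10) gives
$$\int(1-\zeta)\,d(\bar\mu+w\gamma)\le CL^{-2}.$$
The Fourier transform of $f\zeta$ is bounded by $CL^p$ and supported in $\{|\xi|\le T+1\}$. By Fourier inversion and (10),
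$$\Big|\int f\,d(\bar\mu-w\gamma)\Big|\le CL^p(T+1)^pe^{-\sqrt L}+CL^{-2}\le CL^{-2}.$$
Replacing the weights $1_G\sum g_j(K)$ and $\sum g_j(K)$ by $g(K)$ costs at most $\varepsilon+2P_0(K\notin\mathcal K)$. This proves (5). ∎

## 5. Convex boundaries at scale $1/T$

Let $A\neq\mathbb R^p$ be convex with nonempty interior. Let $d$ be the signed distance to $\partial A$, negative inside $A$. The function $d$ is convex and 1-Lipschitz, and $|\nabla d|=1$ almost everywhere. Put $\sigma_t=\varphi\,\mathcal H^{p-1}|_{\{d=t\}}$. The coarea formula gives $\gamma=\int\sigma_t\,dt$.

We use three standard facts about convex surfaces.

1. The measures $\sigma_t$ have mass at most $C$, independently of $A$ and $t$, and are uniformly tight. Indeed, the part of a convex surface inside a ball has area at most that of the bounding sphere.
2. $\sigma_t\to\sigma_0$ weakly as $t\to0$. Locally these surfaces are graphs of uniformly convergent convex functions, whose gradients converge boundedly almost everywhere.
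3. $\sigma_0$-almost every $x$ is *regular*, meaning that it has a unique outer unit normal $n(x)$.

At a regular $x$, every limit of unit gradients $\nabla d(y)$ with $y\to x$ is a unit subgradient at $x$, hence equals $n(x)$. Therefore
$$d(y)-d(y')=n(x)\cdot(y-y')+o(|y-y'|)\qquad(y,y'\to x).\tag{11}$$

Put $\rho(t)=(1+t^2)^{-1}$. Call a family of continuous functions $g_T$ *negligible* if both of the following hold:

* $|g_T|$ is bounded by a fixed multiple of $\rho(Td)$;
* $g_T(x_T)\to0$ whenever $T\to\infty$ and $x_T$ tends to a regular point.

For a Schwartz function $U$ on $\mathbb R^p$, write $U_T(x)=T^pU(Tx)$.

**Lemma 7.** Let $T\to\infty$.

(a) If $g_T$ is negligible, then $T\int|g_T|\,d\gamma\to0$. The families $g_T*U_T$ and $g_T^*(x)=\sup_{|y|\le1/T}|g_T(x+y)|$ are also negligible.

(b) If $\chi$ is bounded and continuous and $\omega\in L^1(\mathbb R)$, then
$$T\int\chi\,\omega(Td)\,d\gamma\to\int\omega(t)\,dt\int\chi\,d\sigma_0.$$

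(c) Let $b:\mathbb R\to\mathbb R$ be bounded and Lipschitz. Let $x_T$ tend to a regular point $x$, and put $t_T=Td(x_T)$. Then
$$(b(Td)*U_T)(x_T)=\int U(y)\,b(t_T-n(x)\cdot y)\,dy+o(1).$$

*Proof.* We have $T\int|g_T|\,d\gamma=\iint|g_T|\,d\sigma_{t/T}\,dt$. The inner integral is $O(\rho(t))$ by fact 1. For fixed $t$ it tends to zero, by facts 2 and 3 and the extended continuous mapping theorem. Dominated convergence proves the first claim in (a). The same formula and facts 1 and 2 prove (b).

The remaining claims in (a) follow from the Lipschitz property of $d$, the inequality $\rho(t+v)\le2(1+v^2)\rho(t)$, and dominated convergence. Part (c) follows from (11) and dominated convergence. ∎

For a unit vector $n$, the function $t\mapsto\int U(y)b(t-n\cdot y)\,dy$ is a one-dimensional convolution with Fourier multiplier $\lambda\mapsto\hat U(\lambda n)$. It equals $b$ if this multiplier is 1 near the spectrum of $b$. It vanishes if the multiplier is 0 there.

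## 6. Upper bounds

Beurling's function $B$ is real entire of exponential type $2\pi$. It satisfies $B\ge\operatorname{sgn}$ on $\mathbb R$, $\int(B-\operatorname{sgn})=1$, and $B-\operatorname{sgn}=O(\rho)$; see [15]. Put
$$b_+(t)=\tfrac12\big(1+B(-t/2\pi)\big),\qquad b_-(t)=\tfrac12\big(1-B(t/2\pi)\big).$$
These functions are bounded and Lipschitz, and have spectrum in $[-1,1]$. They satisfy
$$b_-\le1_{(-\infty,0)}\le1_{(-\infty,0]}\le b_+,\qquad |b_\pm-1_{(-\infty,0]}|\le C\rho,\qquad \int|b_\pm-1_{(-\infty,0]}|=\pi.\tag{12}$$

**Proof of Theorems 1(a) and 2(a).** First let $A$ be as in Section 5, and let $T\ge1$. The functions $b_\pm(Td)$ sandwich $1_A$, but need not have bounded spectrum. We correct this at negligible cost.

Fix $s>0$. In this proof, constants may also depend on $s$, but not on $A$. Choose real even Schwartz functions $V$ and $J$ such that:

* $\hat V=1$ near the closed unit ball, and $\hat V=0$ outside the ball of radius $1+s$;
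* $J\ge0$, $J\in\mathcal B_1$, and $\int_{|y|\le1}J\ge1$.

Define
$$e_\pm=b_\pm(Td)-b_\pm(Td)*V_T.$$
With $t=Td(x)$ we have
$$e_\pm(x)=\int V(y)\big[b_\pm(t)-b_\pm(Td(x-y/T))\big]\,dy.$$
For $|y|<|t|/2$, the bracket is $O(\rho(t))$ by (12). The remaining $y$ have $|V|$-mass $O(\rho(t))$. Hence $|e_\pm|\le C\rho(Td)$, and Lemma 7(c) shows that $e_\pm$ is negligible.

Put $a_\pm=e_\pm^**J_T$. Then $a_\pm\in\mathcal B_T$ and $|e_\pm|\le a_\pm\le C\rho(Td)$. By Lemma 7(a), $a_\pm$ is negligible. The functions
$$F_\pm=b_\pm(Td)*V_T\pm a_\pm$$
belong to $\mathcal B_{(1+s)T}$, are bounded by $C$, and are $CT$-Lipschitz. They satisfy
$$F_-\le1_A\le F_+,\qquad |F_\pm-b_\pm(Td)|\le2a_\pm.$$
Let $\eta_T=\max_\pm\int|F_\pm-1_A|\,d\gamma$. By (12), fact 1 and Lemma 7,
$$\eta_T\le C/T,\qquad T\eta_T\to\pi\sigma(A).\tag{13}$$
The quantity $\eta_T$ does not depend on the statistical model.

Now use $F_-(W)\le1_A(W)\le F_+(W)$ together with Lemma 4, (5) with $g=1$, and (6). Whenever Proposition 6 applies with bandwidth $(1+s)T$, we get
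$$|P_0(W\in A)-\gamma(A)|\le\eta_T+C\big(L^{-1}+\beta+e^{-cR^2}+T\varepsilon^{1/4}\big).\tag{14}$$

For Theorem 1(a), take $s=1$ and $2T=c\tau$. Values of $\varepsilon$ that are not small are covered by enlarging $C$. A convex set with empty interior lies in a hyperplane, which is the difference of a closed and an open half-space, so it is covered as well.

For Theorem 2(a), take $(1+s)T=\theta\sqrt{2L}$. By (2), (13) and (14), the limit superior is at most $(1+s)\pi\sigma(A)/\theta$. Let $s\downarrow0$ and $\theta\uparrow1$. ∎

**Proof of the bound in Theorem 3.** Here $S=Z$. By (3),
$$E_0[1_Ge^{\delta\cdot Z}]\le2e^{|\delta|^2/2}\qquad(\delta\in D).$$
Apply Chernoff's bound on a $1/2$-net of the unit sphere with at most $5^p$ points. Since $p\le R^2/64$,
$$P_0(\mathcal E^c)\le\varepsilon+\beta+2\cdot5^pe^{-R^2/32}\le\varepsilon+\beta+2e^{-R^2/200}=o(L^{-1/2}).$$

For a unit vector $u$, the submodel $(P_{xu})_{|x|\le R}$ satisfies (Q) and (I) in dimension one, with $K=1$ and score $u\cdot Z$. Apply Proposition 6 in this submodel to $x\mapsto b_\pm(T(x-t))$, with $T=\theta\sqrt{2L}$. By (12), the Gaussian integrals of these functions differ from $\Phi(t)$ by at most
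$$\frac{\pi}{T\sqrt{2\pi}}=\frac{\sqrt\pi}{2\theta\sqrt L}.$$
Lemma 4 has no dependence on $p$. It lets us replace $u\cdot Z$ by $u\cdot W$ in these Lipschitz functions at cost $o(L^{-1/2})$, uniformly in $u$ and $t$. Let $\theta\uparrow1$. ∎

## 7. Lower bounds

**Proof of Theorem 2(b).** We perturb the Gaussian density by an oscillation whose crests run parallel to $\partial A$. Fix $\eta,\theta\in(0,1)$. In this proof, constants may depend on all the fixed choices.

**Step 1: the profile.** Let
$$Q_N(t)=1+2\sum_{j=1}^N\Big(1-\frac j{N+1}\Big)\cos jt\ \ge0$$
be the Fejér kernel. Choose a Schwartz function $w$ on $\mathbb R$ with $0\le w\le1$, $w(0)=1$, and spectrum in $[-1,1]$. For $0<a<2\pi$ and $0<s<1/2$, put
$$\omega_0(t)=w(st)\big(Q_N(t+a)-1\big),\qquad \omega(t)=(1-\eta)\,\omega_0\big(t/(1-2s)\big).$$
Then $\omega$ is a Schwartz function, $\omega\ge-1+\eta$, and the spectrum of $\omega$ is disjoint from $[-1,1]$.

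Integration by parts and the Riemann–Lebesgue lemma give
$$\lim_{s\to0}\int_{-\infty}^0\omega_0=2\sum_{j=1}^N\Big(1-\frac j{N+1}\Big)\frac{\sin ja}j.$$
By Fejér's theorem, the right side tends to $\pi-a$ as $N\to\infty$. So by choosing $\eta,a,N,s$ we can make $I_\omega=\int_{-\infty}^0\omega$ arbitrarily close to either $\pi$ or $-\pi$.

**Step 2: remove the low frequencies.** Choose a real even Schwartz function $U$ on $\mathbb R^p$ with $\hat U=1$ on $\{|\xi|\le\theta\}$ and $\hat U=0$ outside the unit ball. Choose $\alpha>0$ with
$$\alpha\|\omega'\|_\infty\int|y||U(y)|\,dy<\eta/2.$$
Let $O$ be the open set of points near which $x\mapsto d(x)-n\cdot x$ is $\alpha$-Lipschitz for some unit vector $n$. By (11), $O$ contains every regular point. So there is $\chi\in C_c(O)$ with $0\le\chi\le1$ and $\int\chi\,d\sigma_0\ge(1-\eta)\sigma(A)$. Put
$$m_T=\chi\,\omega(Td),\qquad u_T=m_T-m_T*U_T.$$

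By uniform continuity of $\chi$,
$$m_T*U_T=\chi\cdot\big(\omega(Td)*U_T\big)+o(1)\quad\text{uniformly on }\mathbb R^p.\tag{15}$$
By the choice of spectra, $\int U(y)\omega(t-n\cdot y)\,dy=0$ for all $t$ and all unit vectors $n$. This has two consequences.

First, $|m_T*U_T|\le C\rho(Td)$, so (15) and Lemma 7(c) show that $m_T*U_T$ is negligible. Lemma 7(a) and (b) then give
$$T\int_Au_T\,d\gamma\to I_\omega\int\chi\,d\sigma_0.\tag{16}$$

Second, on the compact support of $\chi$, the neighborhoods in the definition of $O$ can be taken to be balls of one fixed radius. The choice of $\alpha$ and (15) give $\|m_T*U_T\|_\infty\le\eta/2+o(1)$. Since $m_T\ge-1+\eta$, we have $0<1+u_T\le C$ for large $T$.

**Step 3: the model.** Put $v=u_T*\varphi$ and $T=\theta^{-2}\sqrt{2L}$. Let the observation $X\in\mathbb R^p$ have density
$$f_\delta(x)=\frac{\varphi(x-\delta)(1+u_T(x))}{1+v(\delta)},\qquad\delta\in\mathbb R^p.$$
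This is a full exponential family, with
$$H=I+\nabla^2\log(1+v),\qquad Z=X-\nabla\log(1+v)(0).$$
The Fourier transform of $u_T$ is bounded uniformly in $T$ and vanishes on $\{|\xi|\le\theta T\}$. So for small $\varepsilon$, the function $v$ and its first two derivatives are bounded on $\mathbb R^p$ by
$$C\int_{|\xi|>\sqrt{2L}/\theta}(1+|\xi|^2)e^{-|\xi|^2/2}\,d\xi\le\varepsilon^{1/\theta}.$$
Since $1/\theta>1$, it follows that $\sup\|H-I\|\le\varepsilon/\kappa$ and $|Z-X|\le\varepsilon$ for small $\varepsilon$. In particular, (Q) and (I) hold with $K=I$.

By Lemma 4, $|W-X|\le2\varepsilon^{1/4}$ on $\mathcal E$. Since $f_0\le C\varphi$, fact 1 gives $P_0(|d(X)|\le2\varepsilon^{1/4})\le C\varepsilon^{1/4}$. Together with (6), this shows that for $R\ge\sqrt L$ and $\beta=o(L^{-1/2})$,
$$P_0(W\in A)=\gamma(A)+\int_Au_T\,d\gamma+o(L^{-1/2}).$$
By (16),
$$\sqrt{2L}\,\big(P_0(W\in A)-\gamma(A)\big)\to\theta^2I_\omega\int\chi\,d\sigma_0.\tag{17}$$
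This limit can be made arbitrarily close to either of $\pm\pi\sigma(A)$. A diagonal argument, in which the fixed choices improve slowly as $\varepsilon\to0$, gives the two exact limits.

To prescribe the law of $K$ on $\mathcal K$, observe $K$ with that law and then $X$ with conditional density $f_{K^{1/2}\delta}$. Condition (I) holds exactly, and $\sup\|H-K\|\le\kappa\cdot\varepsilon/\kappa=\varepsilon$. The law of $(X,S)$ under $P_0$ is unchanged, so (17) still holds. ∎

**Optimality in Theorem 3.** Take the product of the one-dimensional example for $A=(-\infty,0]$ with $p-1$ standard normal location models. The first score coordinate is unchanged. Lemma 4 applies, and $P_0(\mathcal E^c)=o(L^{-1/2})$ as shown in Section 6. So (17) holds for $W_1$. Finally, $\pi\sigma(A)/\sqrt2=\sqrt\pi/2$. ∎

**Proof of Theorem 1(b).** For $R\ge\sqrt L$, use (17) with $A=\{x_1\le0\}$ and $I_\omega>0$. So suppose $\lambda=L/R^2\ge1$. Let $m$ be the least odd integer with $m\ge12L/\log(2+\lambda)$.

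Let $\nu_m$ be the $m$-point Gauss–Hermite quadrature law for $N(0,1)$. It is symmetric and has the Gaussian moments through degree $2m-1$. The Gaussian integral of a smooth function $f$ exceeds its quadrature value by $m!f^{(2m)}(y)/(2m)!$ for some $y$. Hence the higher even moments of $\nu_m$ are at most the Gaussian ones. Its central weight is
$$\nu_m\{0\}=\frac{m!}{\mathrm{He}_m'(0)^2}=\frac{(m-1)!!}{m!!}\ge m^{-1/2}.$$

Write $M=M_{\nu_m}$. For complex $|z|\le2R$, the moment comparison gives
$$|M(z)e^{-z^2/2}-1|\le e^{2R^2}\sum_{j\ge m}\frac{(2R^2)^j}{j!}\le e^{4R^2}\Big(\frac{2eR^2}m\Big)^m.$$
For $\lambda\ge1$ we have
$$\frac{2eR^2}m\le\frac{e\log(2+\lambda)}{6\lambda}\le(2+\lambda)^{-1/2}.$$
So the preceding bound is at most $e^{4L-6L}=\varepsilon^2\le\varepsilon/4$. Cauchy's estimate for $\log(M(z)e^{-z^2/2})$ now gives $|(\log M)''-1|\le\varepsilon$ on $[-R,R]$.

The natural exponential family generated by $\nu_m\otimes N(0,I_{p-1})$ therefore satisfies (Q) and (I) with $K=I$. Its Hessian is diagonal and its log likelihood is strictly concave. By symmetry, $W_1$ has a symmetric law and vanishes whenever $X_1=0$. Hence
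$$P_0(W_1\le0)\ge\tfrac12+\tfrac12m^{-1/2}\ge\tfrac12+c/\tau.\qquad∎$$

## 8. Recovering Geyer's theorem

The following qualitative statement is known in substance [1, 3, 4]. We include it to show that our hypotheses lose none of Geyer's generality.

**Corollary 8.** Let $q_n$ be $C^2$ log likelihood ratios on $\mathbb R^p$. Suppose $K_n=H_n(0)\Rightarrow K$ under $P_{n,0}$, with $K>0$ almost surely. Then $q_n$ converges in law to (1) in $C^2(\mathbb R^p)$ if and only if, for each fixed $\varepsilon,R>0$, conditions (Q) and (I) hold with $K_n$ for all large $n$.

In that case, Newton estimators with tight starting values satisfy, jointly with the convergence of $q_n$,
$$\big(H_n(\tilde\delta_n),\,H_n(\hat\delta_n),\,\hat\delta_n,\,W_n\big)\Rightarrow\big(K,\,K,\,K^{-1}Z,\,K^{-1/2}Z\big).$$

*Proof.* Suppose $q_n\Rightarrow q$, with $q$ given by (1), and let $\delta_n\to\delta$. The variables $e^{q_n(\delta_n)}$ and their limit in law $e^{q(\delta)}$ all have mean one, so they are uniformly integrable. Hence
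$$E_{n,\delta_n}F(q_n)\to E[F(q)e^{q(\delta)}]$$
for every bounded continuous $F$.

Under the limiting tilted law, $-\nabla^2q\equiv K$. The law of $K$ is unchanged, because $E[e^{q(\delta)}\mid K]=1$. So along $\delta_n$, the probability in (Q) and the bounded-Lipschitz distance in (I) tend to zero. Compactness of $D$ makes this uniform in $\delta\in D$.

Conversely, the stated condition is preserved when the parameter is rescaled by a constant. Given $\eta>0$, rescale so that $P(K\ge2I)>1-\eta$. Then $\limsup_nP_{n,0}(K_n\notin\mathcal K)\le\eta$ for all sufficiently small $\varepsilon$. Apply (5) to $f(x)=e^{i\xi\cdot x}$, and let $n\to\infty$, then $\varepsilon\to0$, then $\eta\to0$. In the original scale this gives
$$E_{n,0}\big[g(K_n)e^{i\xi\cdot S_n}\big]\to Eg(K)\,e^{-|\xi|^2/2}$$
for all bounded Lipschitz $g$.

Hence $(K_n,S_n)\Rightarrow(K,Y)$, with $Y\sim\gamma$ independent of $K$. Condition (Q) and (3) give convergence of $q_n$ to (1) with $Z=K^{1/2}Y$. After rescaling, and with $R$ large and $\varepsilon$ small, the event $\mathcal E$ has probability arbitrarily close to one for large $n$. Lemma 4 and (Q) then give the remaining limits. ∎
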